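\documentclass[notitlepage,leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{rem}[lem]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\e}{\varepsilon}
\newcommand{\Kinf}{\mathcal{K}^\infty}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Index}{\mathrm{Index}_K}

\title{\bf On the Nirenberg problem on spheres:\\
A short proof that there are arbitrarily many solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} Ahmedou, Ben Ayed and El Mehdi showed that a generic function on $\Sn$, $n\ge 7$, is the scalar curvature of as many conformal metrics as one wishes, once it is close enough to a positive constant and has two critical points with negative Laplacian. Their proof rests on a full description of the blowing up subcritical solutions, obtained in three earlier papers, and on a case by case study of recurrence relations. We give a proof which quotes neither. Starting from Struwe's decomposition and the Gidas--Spruck uniqueness theorem, we compute one Leray--Schauder degree in two ways. The outcome is a product formula for the signed number of solutions at each energy level, from which all their lower bounds can be read off.

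\tableofcontents

\section{Introduction and main results}

Nirenberg asked which functions on the round sphere $(\Sn,g_0)$ are scalar curvatures of metrics conformal to $g_0$. For a positive function $K$ and $n\geq3$, this is the question of solving
$$
(\mathcal N_K)\qquad Lu=Ku^p,\quad u>0\quad\text{on }\Sn,\qquad\text{where}\quad L:=-\Delta+\frac{n(n-2)}4,\quad p:=\frac{n+2}{n-2}.
$$
The Kazdan--Warner identity \cite{KW} shows that some condition on $K$ is needed. Index counting criteria for existence were found on $\mathbb S^3$ \cite{BC2,CGY,SZ} and on $\mathbb S^4$ \cite{BCCH,Li2}. In higher dimensions they are available when $K$ is flat at its critical points \cite{Li1}, close to a constant \cite{CY}, or pinched \cite{MM3}.

Let $H:=H^1(\Sn)$, with the scalar product $\langle u,v\rangle:=\int uLv$. The solutions of $(\mathcal N_K)$ are the positive critical points of
$$
I_K(u):=\frac12\|u\|^2-\frac1{p+1}\int K|u|^{p+1},
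$$
and the energy of a solution is $I_K(u)=\|u\|^2/n$. This functional violates the Palais--Smale condition. Compactness is restored in the subcritical problem
$$
(\mathcal N_{K,\tau})\qquad Lu=Ku^{p-\tau},\quad u>0\quad\text{on }\Sn ,
$$
whose solutions may however blow up as $\tau\to0$. For bounded energy, the blowing up solutions were classified, constructed, and shown to be unique and nondegenerate, with an explicit Morse index. This was done by Malchiodi and Mayer \cite{MM1,MM2} when the weak limit is zero, and by Ahmedou, Ben Ayed and El Mehdi \cite{ABE1} when it is not. From these results the latter authors derived in \cite{ABE} the multiplicity theorem which is the subject of this paper.

To state it, multiply $K$ by a constant so that $\min K=1$, as in \cite{ABE}. Writing $\ind$ for the Morse index, set
$$
\Kinf:=\{y:\nabla K(y)=0,\ \Delta K(y)<0\},\quad \iota(y):=n-\ind(K,y),\quad \Index:=\sum_{y\in\Kinf}(-1)^{\iota(y)},
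$$
and consider the following conditions.

\smallskip
\noindent{\bf (H1)} $K$ is a Morse function and $\Delta K\ne0$ at each of its critical points.\\
{\bf (H2)} Every solution of $(\mathcal N_K)$ is a nondegenerate critical point of $I_K$.\\
{\bf (H3)} The number $m$ of points of $\Kinf$ is at least $2$.
\smallskip

\noindent Let $S_n:=(n(n-2))^{n/2}\int_{\R^n}(1+|x|^2)^{-n}dx$ and fix any $\eta\in(0,\frac14]$. For an integer $k\geq0$, we say that $u\in H$ has \emph{level} $k$ if $\big|\|u\|^2-kS_n\big|\le\eta S_n$. For a solution, this means that its energy is within $\eta S_n/n$ of $kS_n/n$.

\begin{thm}[{\cite[Theorems 1.1 and 1.2]{ABE}}]\label{t:main}
Let $n\ge7$ and $N\ge1$. There is $\e=\e(n,N,\eta)>0$ such that the following holds for each $K\in C^3(\Sn)$ satisfying $1\le K\le1+\e$ and {\rm(H1)}, {\rm(H2)}, {\rm(H3)}.
\begin{itemize}
\item[(i)] If $\Index=1$ and $\ell:=(m-1)/2$, then $(\mathcal N_K)$ has at least $\binom{k+\ell-1}{k}$ solutions of level $2k$ for $1\le k\le[N/2]$, hence at least $\binom{\ell+[N/2]}{\ell}-1$ solutions.
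\item[(ii)] If $\Index\neq1$, then $(\mathcal N_K)$ has a solution of level $k$ for $1\le k\le N$, hence at least $N$ solutions.
\end{itemize}
\end{thm}

We obtain this theorem, together with the finer bounds of \cite[Theorems 5.1 and 5.2]{ABE}, from one identity. Let $\mathcal S$ consist of $0$ and of the solutions $\omega$ of $(\mathcal N_K)$ with $\|\omega\|^2\le(N+\frac12)S_n$, and let $\ind\omega:=\ind(I_K,\omega)$.

\begin{thm}\label{t:count}
Under the assumptions of Theorem \ref{t:main}, of which {\rm(H3)} may be dropped, the set $\mathcal S$ is finite, each $\omega\in\mathcal S$ has a level $k(\omega)$, and
\begin{equation}\label{e:count}
\sum_{\omega\in\mathcal S}(-1)^{\ind\omega}\,t^{k(\omega)}\equiv\frac{1-t}{\prod_{y\in\Kinf}\big(1-(-1)^{\iota(y)}t\big)}\pmod{t^{N+1}}.
\end{equation}
\end{thm}

The idea is the following. Deforming $K$ to $1$ shows that the degree of $(\mathcal N_{K,\tau})$, recorded level by level, is $1-t$. On the other hand, each subcritical solution lies in a small ball around an explicit function, the sum of some $\omega\in\mathcal S$ and of one bubble at each point of a subset of $\Kinf$. A bubble at $y$ raises the level by one and multiplies the degree of the ball by $-(-1)^{\iota(y)}$. Equating the two counts gives \eqref{e:count}.

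We never need to know how many solutions a ball contains, nor whether they are degenerate. This removes the construction, the uniqueness proof and the fine analysis of the Hessian in \cite{MM2,ABE1}. What remains is a single leading order expansion of the gradient, proved below. It covers zero and nonzero weak limits together, and it serves both to locate the solutions and to compute the degree.

\begin{rem}\rm Much of the method comes from earlier work.
\begin{itemize}
\item Degree counting for subcritical approximations goes back to \cite{SZ,Li1,Li2}. The comparison of a pinched $K$ with a constant, stratum by stratum, is from \cite{MM3}. Feeding the solutions of lower level into the count at the next level is the idea of \cite{ABE}. Generating series of degrees are familiar from mean field equations \cite{CL}.
\item The interaction estimates, the choice of a nearest sum of bubbles and the ordering of the bubbles by concentration are techniques of Bahri and Coron \cite{B,BC1}. Propositions \ref{p:loc} and \ref{p:deg} are, in substance, weak forms of results of \cite{MM1,MM2,ABE1}; our contribution there is the short proof.
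\item Lemma \ref{l:sup} takes the place of \cite[Proposition 3.1]{MM1}. It combines an Agmon type test function with a Pohozaev identity on an annulus chosen by the pigeonhole principle, in the spirit of \cite{DS}.
\end{itemize}
\end{rem}

Section 2 computes the total degree and Section 3 expands the gradient. Section 4 locates the subcritical solutions and finds the local degrees. The theorems are proved in Section 5.

\section{The total degree of the subcritical problem}

Throughout, $n\ge7$, $\nu:=(n-2)/2$, and $q:=p-\tau\in(1,2)$ with $\tau\ge0$ small. We write $f\asymp g$ if $f/g$ lies between two positive constants. Define
$$
F_{K,\tau}:H\to H,\qquad F_{K,\tau}(u):=u-L^{-1}(Ku_+^q),
$$
recalling that $L^{-1}$ is bounded from $L^{(p+1)/p}$ to $H$. By elliptic regularity and the maximum principle, the zeros of $F_{K,\tau}$ are $0$ and the solutions of $(\mathcal N_{K,\tau})$. For $\tau>0$ this map is a compact perturbation of the identity, and $\deg$ denotes its Leray--Schauder degree at $0$.

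The positive solutions of $Lu=u^p$ are, by \cite{CGS}, the bubbles
$$
\delta_{a,\lambda}(x):=\delta_0\Big(\frac{2\lambda}{2+(\lambda^2-1)(1-a\cdot x)}\Big)^{\nu},\qquad a\in\Sn,\ \lambda\ge1,
$$
where $\delta_0:=(n(n-2)/4)^{\nu/2}$ is the constant bubble. They satisfy $\|\delta_{a,\lambda}\|^2=S_n$. We put $U_{a,\lambda}:=K(a)^{-\nu/2}\delta_{a,\lambda}$. The operator $A:=p\delta_0^{p-1}L^{-1}$ acts on spherical harmonics of degree $j$ as multiplication by
\begin{equation}\label{e:spec}
\frac{n(n+2)}{(n+2j)(n+2j-2)},
\end{equation}
which is $p$ for $j=0$, is $1$ for $j=1$, and is at most $n/(n+4)$ for $j\ge2$.

We quote two classical theorems.

\begin{thmA}[Struwe \cite{St}; see also \cite{BC2,DHR}]
Let $0<K\in C^1(\Sn)$. A bounded sequence of nonnegative $u\in H$ with $F_{K,0}(u)\to0$ has a subsequence along which
$$u=\omega+\sum_{i=1}^dU_{a_i,\lambda_i}+o(1)\quad\text{in }H.$$
Here $\omega$ is a fixed zero of $F_{K,0}$, $d\ge0$, $\lambda_i\to\infty$, and $\langle\delta_{a_i,\lambda_i},\delta_{a_j,\lambda_j}\rangle\to0$ for $i\ne j$.
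\end{thmA}

\begin{thmB}[Gidas--Spruck \cite{GS}; see also {\cite[Theorem 6.1]{BV}}]
If $1<q<p$, every positive solution of $Lu=u^q$ on $\Sn$ is constant.
\end{thmB}

The next lemma allows us to apply Theorem A to subcritical solutions.

\begin{lem}\label{l:sup}
Given $C_0$, there is $C$ such that, for small $\tau>0$, every solution of $(\mathcal N_{K,\tau})$ with $K\ge1$ and $\|K\|_{C^1}+\|u\|\le C_0$ satisfies $\max u\le\tau^{-C}$. Consequently
\begin{equation}\label{e:PS}
\|u^q-u^p\|_{L^{(p+1)/p}}\le C\tau|\log\tau|.
\end{equation}
\end{lem}

\begin{proof}
In stereographic coordinates centred at a maximum point of $u$, let $\varphi:=(2/(1+|x|^2))^\nu$ and $w:=\varphi u$. Then $-\Delta w=Qw^q$ with $Q:=K\varphi^\tau$, $\int|\nabla w|^2=\|u\|^2$, and $w$ is largest at $0$. On the unit ball, $Q\geq1$ and $Q$ is bounded in $C^1$. We may assume that $\kappa:=w(0)^{-(q-1)/2}$ is small. The function $w(\kappa x)/w(0)$ is bounded, has bounded Laplacian and equals $1$ at $0$. The gradient estimate therefore gives $\int_{|x|<\kappa}w^{q+1}\ge c\,w(0)^{\nu\tau}\ge c$.

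For $\kappa\le t\le1$, Pohozaev's identity on the ball of radius $t$ yields
$$
\int_{|x|<t}(\nu\tau Q+x\cdot\nabla Q)\,w^{q+1}\le Ct\int_{|x|=t}e(w),\qquad e(w):=|\nabla w|^2+\frac{w^2}{|x|^2}+w^{q+1}.
$$
Averaging over $t\in(r,2r)$, we get
\begin{equation}\label{e:poh}
\tau\le Cr+C\int_{r<|x|<2r}e(w)\qquad\text{for }\kappa\le r\le\tfrac12 .
\end{equation}

Cut $\{\kappa<|x|<1\}$ into $J$ annuli of the form $\{r/R<|x|<Rr\}$, where $R^{2J}=1/\kappa$. On one of them $\int w^{p+1}\le C/J$. We fix $J=J(n,C_0)$ so large that, by the H\"older and Sobolev inequalities, $\int Qw^{q-1}f^2\le\frac12\int|\nabla f|^2$ for all $f$ supported in this annulus. Since $\kappa$ is small, $R\ge4$. Let
$$\phi:=\big(\min\{|x|/r,\ r/|x|\}-1/R\big)_+,\qquad\text{so that}\quad |x||\nabla\phi|\le\phi+1/R .$$
Testing the equation with $\phi^2w$ and using Hardy's inequality, we find
$$
\int|\nabla(\phi w)|^2=\int Qw^{q-1}(\phi w)^2+\int w^2|\nabla\phi|^2\le\Big(\frac12+\frac2{\nu^2}\Big)\int|\nabla(\phi w)|^2+\frac C{R^2}.
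$$
As $\nu\ge5/2$, the left side is at most $C/R^2$. Since $\phi\ge1/4$ for $r<|x|<2r$, the integral in \eqref{e:poh} is at most $C/R^2$ too. Moreover $r\le1/R$. Hence $\tau\le C/R$, which is the bound on $\max u$. Finally, $|u^q-u^p|\le C\tau|\log\tau|(1+u^p)$ when $0\le u\le\tau^{-C}$, and this gives \eqref{e:PS}.
\end{proof}

Let $\B_k:=\{u\in H:\|u\|^2<(k+\frac12)S_n\}$.

\begin{pro}\label{p:total}
There is $\e=\e(n,N,\eta)>0$ such that, if $K\in C^1$ and $1\le K\le1+\e$, then each $\omega\in\mathcal S$ has a level and, for small $\tau>0$,
$$
\deg(F_{K,\tau},\B_0)=1,\qquad \deg(F_{K,\tau},\B_k)=0\quad\text{for }1\le k\le N.
$$
\end{pro}

\begin{proof}
By Theorem A for the function $1$, there is $\beta>0$ such that every nonnegative $u\in\overline{\B}_N$ with $\|F_{1,0}(u)\|\le\beta$ has a level. Let $K_s:=1+s(K-1)$ for $0\le s\le1$. By \eqref{e:PS}, a zero $u\in\overline\B_N$ of $F_{K_s,\tau}$ satisfies
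$$\|F_{1,0}(u)\|\le C(n,N)\,\e+C(K,N)\,\tau|\log\tau|,$$
the last term being absent if $\tau=0$. Choose $\e$ with $C(n,N)\e\le\beta/2$. Then, for small $\tau\ge0$, all these zeros have a level, and so none lies on any $\partial\B_k$.

The degrees may thus be computed at $s=0$, where Theorem B leaves two zeros. One is $0$, where the derivative is $\Id$ and the local degree is $1$. The other is a constant close to $\delta_0$, of level $1$. There the derivative is $\Id-\frac qpA$, so the local degree is $-1$ by \eqref{e:spec}.
\end{proof}

\section{Expansion of the gradient near a sum of bubbles}

From now on $K\in C^3$ is fixed, $K\geq1$, (H1) and (H2) hold, and $F:=F_{K,\tau}$. We begin with some elementary facts about bubbles.

\medskip\noindent{\bf One bubble.} For $\zeta=(\zeta^0,\zeta')\in\R\times T_a\Sn$ let
$$Z_{a,\lambda}(\zeta):=K(a)^{-\nu/2}\big(\zeta^0\lambda\partial_\lambda+\lambda^{-1}\zeta'\cdot\partial_a\big)\delta_{a,\lambda}.$$
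Let $x/\lambda$ be the stereographic coordinate centred at $a$. Dropping the subscripts, we have
\begin{equation}\label{e:coord}
\delta=\delta_0\lambda^\nu\Big(\frac{1+|x|^2/\lambda^2}{1+|x|^2}\Big)^\nu,\qquad
\frac{Z(\zeta)}U=\nu\,\frac{\zeta^0(1-|x|^2)+(1-\lambda^{-2})\,\zeta'\cdot x}{1+|x|^2},
\end{equation}
and $\delta^{p+1}dv_{g_0}$ becomes the fixed measure $d\mu:=(n(n-2))^{n/2}(1+|x|^2)^{-n}dx$. Also $LZ=p\delta^{p-1}Z$. In particular $|Z(\zeta)|\le C|\zeta|\delta$ and $\|Z(\zeta)\|\asymp|\zeta|$ for $\lambda\geq2$.

A conformal map $\psi$ of $\Sn$ acts on $H$ by the isometry $Tu:=|\det d\psi|^{1/(p+1)}\,u\circ\psi$. Every bubble is of the form $\delta=T\delta_0$, and then $L^{-1}(p\delta^{p-1}\,\cdot\,)=TAT^{-1}$. By \eqref{e:spec}, the operator $\Id-TAT^{-1}$ has one negative eigenvalue, and its kernel consists of the functions $Z(\zeta)$.

\medskip\noindent{\bf Two bubbles.} Let $\delta_i:=\delta_{a_i,\lambda_i}$ and $\e_{ij}:=\langle\delta_i,\delta_j\rangle=\int\delta_i^p\delta_j$. Some $T$ takes the pair $(\delta_i,\delta_j)$ to $(\delta_{z,\Lambda},\delta_0)$, where $\Lambda=\Lambda_{ij}\ge1$ is given by the hyperbolic law of cosines:
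\begin{equation}\label{e:cos}
\Lambda+\frac1\Lambda=\frac{\lambda_i}{\lambda_j}+\frac{\lambda_j}{\lambda_i}+\frac14\Big(\lambda_i-\frac1{\lambda_i}\Big)\Big(\lambda_j-\frac1{\lambda_j}\Big)|a_i-a_j|^2 .
\end{equation}
As $\Lambda\to\infty$, the function $\Lambda^\nu\delta_{z,\Lambda}$ increases to a multiple of $|\cdot-z|^{2-n}$. Hence
\begin{equation}\label{e:int}
\e_{ij}\asymp\Lambda_{ij}^{-\nu},\qquad \int\delta_i^s\delta_j^{p+1-s}\le C_s\,\e_{ij}^s\quad\text{for }0<s<\frac n{n-2}.
\end{equation}
Moreover $\Lambda\partial_\Lambda\log\delta_{z,\Lambda}$ is bounded and tends to $-\nu$ away from $z$. If $\lambda_i\ge\lambda_j$ and $\Lambda\to\infty$, then \eqref{e:cos} gives $\lambda_i\partial_{\lambda_i}\Lambda=(1+o(1))\Lambda$. By dominated convergence,
\begin{equation}\label{e:sign}
\lambda_i\partial_{\lambda_i}\e_{ij}=-(\nu+o(1))\,\e_{ij}\qquad\text{if }\lambda_i\ge\lambda_j\text{ and }\e_{ij}\to0.
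\end{equation}

\medskip\noindent{\bf Sums of bubbles.} We work along sequences with $0\le\tau\to0$ and omit the index of the sequence. We call
$$W=\omega+\sum_{i=1}^dU_i,\qquad U_i:=U_{a_i,\lambda_i},$$
\emph{admissible} if $\omega$ is a fixed zero of $F_{K,0}$, $\lambda_i\to\infty$, $\e_{ij}\to0$ for $i\ne j$, and $\lambda_i\le\tau^{-C}$ whenever $\tau>0$. Let $Z_i:=Z_{a_i,\lambda_i}$, let $E_i$ be the space of the $Z_i(\zeta)$, and let $P_i$ be the orthogonal projection onto $E_i$. Errors are measured by
$$
\rho:=\tau+\sum_{i=1}^d\Big(\frac{|\nabla K(a_i)|}{\lambda_i}+\frac1{\lambda_i^2}\Big)+\sum_{1\le i<j\le d}\e_{ij},\qquad\gamma:=\frac1n .
$$
We treat $U_0:=\omega\le C\delta_0$ as one more term, with $\lambda_0=1$. Because $n\ge7$, its interactions are negligible: $\e_{i0}\le C\lambda_i^{-\nu}\le C\rho^{5/4}$. Finally put $V_0:=pK\omega^{p-1}$, $V_i:=p\delta_i^{p-1}$ for $i\geq1$, and $A_j:=L^{-1}(V_j\,\cdot\,)$.

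\begin{lem}\label{l:err}
Let $W$ be admissible and $Z=Z_i(\zeta)$ with $|\zeta|\le1$. Then
\begin{itemize}
\item[(a)] $F'(W)=\Id-\sum_{j=0}^dA_j+o(1)$ in operator norm;
\item[(b)] $\|F(W)\|$ and $\|F'(W)Z\|$ are $O(\rho^{(1+\gamma)/2})$;
\item[(c)] $\langle F(W),Z\rangle=\langle F(U_i),Z\rangle-\sum_{j\ne0,i}\langle U_j,Z\rangle+O(\rho^{1+\gamma})$, and $|\langle U_j,Z\rangle|\le C\e_{ij}$.
\end{itemize}
\end{lem}

\begin{proof}
Here $j$ runs over $0,\dots,d$. Since $\tau\log\lambda_j\le C\rho|\log\rho|$, each nonzero $U_j$ satisfies $U_j^{-\tau}=1+O(\rho|\log\rho|)$ uniformly. With $\sigma_0:=\rho$ and $\sigma_j:=|K-K(a_j)|+\rho|\log\rho|$ for $j\geq1$, it follows that
$$
|LU_j-KU_j^q|\le C\sigma_j\delta_j^p,\qquad|V_j-qKU_j^{q-1}|\le C\sigma_j\delta_j^{p-1}.
$$
Let $G:=\sum_{0\le j<j'}(\delta_j\delta_{j'})^{1/2}$. Then
\begin{equation}\label{e:small}
\int\sigma_j^2\delta_j^{p+1}\le C\rho^2\log^2\rho,\qquad\int G^{p+1}\le C\rho^{1+\gamma}.
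\end{equation}
The first bound holds because $|K-K(a_j)|\le C\rho(1+|x|^2)$ in the coordinates \eqref{e:coord}. The second follows from \eqref{e:int} with $s=1+\gamma$. We also have, pointwise,
\begin{align*}
\big|W^{q-1}-\textstyle\sum_jU_j^{q-1}\big|&\le CG^{p-1},\\
\big|W^q-\textstyle\sum_jU_j^q\big|+U_i\,\big|W^{q-1}-U_i^{q-1}\big|&\le CG^p,\\
U_i\,\big|W^q-\textstyle\sum_jU_j^q-qU_i^{q-1}(W-U_i)\big|&\le CG^{p+1}.
\end{align*}
Indeed, let $X_1\ge X_2$ be the two largest of the $U_j$ at a given point. Whether $U_i=X_1$ or $U_i\le X_2$, Taylor's formula bounds the left sides by $CX_2^{q-1}$, $CX_1^{q-1}X_2$ and $CX_1X_2^q$. It remains to use $1<q<2$ and $X_1X_2\le CG^2$.

Thus $|qKW^{q-1}-\sum V_j|\le C(G^{p-1}+\sum\sigma_j\delta_j^{p-1})$. As the $\sigma_j$ are bounded, this tends to $0$ in $L^{n/2}$ by \eqref{e:small}, which proves (a). Next, the functions
$$
LF(W)=\sum_j(LU_j-KU_j^q)-K\Big(W^q-\sum_jU_j^q\Big),\qquad LF'(W)Z=(V_i-qKW^{q-1})Z
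$$
are both bounded by $C(G^p+\sum\sigma_j\delta_j^p)$. Taking the norm in $L^{(p+1)/p}$ and noting that $(p+1)/p<2$, we get (b).

For (c), multiply $LF(W)$ by $Z$ and use the third pointwise bound:
$$
\langle F(W),Z\rangle=\langle F(U_i),Z\rangle-\sum_{j\ne i}\int V_iZU_j+O\Big(\int G^{p+1}+\sum_{j\ne i}\int\big(\sigma_j\delta_j^p\delta_i+\sigma_i\delta_i^p\delta_j\big)\Big).
$$
By the Cauchy--Schwarz inequality, \eqref{e:small} and \eqref{e:int} with $s=p-1$, the last integrals are $O(\rho^{1+2/(n-2)}|\log\rho|)$. Finally $\int V_iZU_j=\langle U_j,Z\rangle=O(\e_{ij})$, and this is $O(\rho^{5/4})$ for $j=0$.
\end{proof}

The linearized operator almost factors into one operator for each term of $W$. This gives its invertibility and its degree at once.

\begin{lem}\label{l:lin}
Let $W$ be admissible. For $1\le i\le d$ let $B_i$ be a symmetric operator on $E_i$, extended by $0$ on $E_i^\perp$, with $B_i$ and $(B_i|_{E_i})^{-1}$ uniformly bounded. Then $M:=F'(W)+\sum B_i$ eventually has a uniformly bounded inverse, and its degree on a ball centred at $0$ is
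$$(-1)^{\ind\omega}\prod_{i=1}^d(-1)^{1+\ind B_i}.$$
\end{lem}

\begin{proof}
Write $\delta_j=T_j\delta_0$ with $T_0=\Id$, put $B_0:=0$, and let $\Gamma_j:=A_j-B_j$. The operators $T_j^{-1}\Gamma_jT_j$ stay in a norm compact set of compact operators: for $j\ge1$ they equal $A$ minus a bounded operator on the first spherical harmonics. For $i\ne j$ the isometries $T_i^{-1}T_j$ tend weakly to $0$, because for bounded $f$ the function $|T_i^{-1}T_jf|$ is at most $C\delta_{z,\Lambda_{ij}}$ for some $z$, and this tends to $0$ in $L^1$. Hence $\|\Gamma_i\Gamma_j\|\to0$, and Lemma \ref{l:err}(a) gives
$$M=(\Id-\Gamma_0)(\Id-\Gamma_1)\cdots(\Id-\Gamma_d)+o(1).$$
The first factor is the Hessian of $I_K$ at $\omega$, which is invertible by (H2). By \eqref{e:spec}, each other factor $\Id-\Gamma_i$ has a uniformly bounded inverse and $1+\ind B_i$ negative eigenvalues. The degree is multiplicative, and the lemma follows.
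\end{proof}

We next adjust the parameters of $W$ to a nearby function $u$. For $\theta=(\theta^0,\theta')\in\R\times T_{a_i}\Sn$ with $|\theta|\le1$, let
\begin{equation}\label{e:theta}
U_i^\theta:=U_{a,\lambda},\qquad a=\exp_{a_i}(\theta'/\lambda_i),\quad\lambda=\lambda_ie^{\theta^0}.
\end{equation}
In the coordinates \eqref{e:coord} this amounts, in the limit, to translating and dilating one function. The maps $\theta\mapsto U_i^\theta\in H$ are bounded in $C^2$, have derivative $Z_i+o(1)$ at $0$, and satisfy $\|U_i^\theta-U_i\|\asymp|\theta|$. Such a change of parameters preserves admissibility. If $\theta\to0$, it changes $Z_i$ and $P_i$ by $o(1)$, tangent vectors being moved by parallel transport.

\begin{lem}\label{l:near}
Let $W$ be admissible and $r:=\|u-W\|\to0$. There are $\theta_i=O(r)$ such that $v:=u-\omega-\sum U_i^{\theta_i}$ satisfies
$$\|v\|\le r,\qquad P_iv=o(\|v\|),\qquad P_i(u-W)=Z_i(\theta_i)+o(r).$$
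\end{lem}

\begin{proof}
Minimize $\|v\|$ over $|\theta_i|\le1$. Then $\|v\|\le r$ and $\|\sum(U_i^{\theta_i}-U_i)\|\le2r$. Derivatives of different bubbles have scalar products $O(\e_{ij})$, so $\theta_i=O(r)$. The minimum is therefore interior, and $v$ is orthogonal to $\partial_\theta U_i^{\theta_i}=Z_i+o(1)$. The last claim follows from $u-W=v+\sum Z_j(\theta_j)+o(r)$.
\end{proof}

We can now prove the expansion. We use the elementary inequality
\begin{equation}\label{e:taylor}
\big|(W+v)_+^q-W^q-qW^{q-1}v\big|\le C\min\{|v|^q,\ W^{q-2}v^2\},
\end{equation}
which implies in particular that $F(W+v)=F(W)+F'(W)v+O(\|v\|^q)$.

\begin{pro}\label{p:exp}
Let $W$ be admissible and $u=W+v$, where $v\to0$ and $P_iv=o(\|v\|)$ for all $i$. Then
\begin{equation}\label{e:v}
\|v\|\le C\big(\rho^{(1+\gamma)/2}+\|F(u)\|\big).
\end{equation}
Moreover, there are $c_1,c_2,c_3>0$, depending only on $n$, such that for $|\zeta|\le1$
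\begin{equation}\label{e:exp}
\begin{split}
\langle F(u),Z_i(\zeta)\rangle={}&K(a_i)^{-n/2}\Big[\zeta^0\Big(c_1\tau K(a_i)+c_2\frac{\Delta K(a_i)}{\lambda_i^2}\Big)-c_3\frac{\nabla K(a_i)\cdot\zeta'}{\lambda_i}\Big]\\
&-\sum_{j\ne0,i}\langle U_j,Z_i(\zeta)\rangle+O\big(\rho^{1+\gamma}+\|F(u)\|^2\big).
\end{split}
\end{equation}
\end{pro}

\begin{proof}
We have $(F'(W)+\sum P_i)v=F(u)-F(W)+o(\|v\|)$. So \eqref{e:v} follows from Lemma \ref{l:lin} with $B_i=P_i$ and from Lemma \ref{l:err}(b). Let $Z=Z_i(\zeta)$. Since $|Z|\le CW$, the second bound in \eqref{e:taylor} gives
$$
\langle F(u)-F(W),Z\rangle=\langle F'(W)Z,v\rangle+O(\|v\|^2)=O\big(\rho^{1+\gamma}+\|F(u)\|^2\big).
$$
By Lemma \ref{l:err}(c), it remains to compute $\langle F(U_i),Z\rangle$. We drop the index $i$. All bubbles have the same norm, so $\langle U,Z\rangle=0$. Therefore
$$
\int\frac ZU\,d\mu=0,\qquad\langle F(U),Z\rangle=-K(a)^{-n/2}\int KU^{-\tau}\,\frac ZU\,d\mu .
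$$
By \eqref{e:coord} and Taylor's formula, $KU^{-\tau}$ is the sum of a term independent of $x$ and of
$$
\nu\tau K(a)\log(1+|x|^2)+\frac2\lambda\nabla K(a)\cdot x+\frac2{\lambda^2}\nabla^2K(a)(x,x)+O\big(\rho^{5/4}(1+|x|^3)\big).
$$
Inserting $Z/U$ from \eqref{e:coord} and using symmetry, we obtain \eqref{e:exp} with
$$
c_1=\nu^2\!\int\frac{|x|^2-1}{|x|^2+1}\log\frac{|x|^2+1}2\,d\mu,\quad
c_2=\frac{2\nu}n\!\int\frac{(|x|^2-1)^2}{|x|^2+1}\,d\mu,\quad
c_3=\frac{2\nu}n\!\int\frac{|x|^2\,d\mu}{|x|^2+1}.
$$
All three integrands are positive almost everywhere.
\end{proof}

\section{Location and local degree of the subcritical solutions}

For $\tau>0$ and $y\in\Kinf$, the bracket in \eqref{e:exp} vanishes at $(y,\lambda_y)$, where
$$
\lambda_y:=\Big(\frac{-c_2\,\Delta K(y)}{c_1K(y)\,\tau}\Big)^{1/2}.
$$
For $\omega\in\mathcal S$ and $Y\subset\Kinf$, possibly empty, define
$$
W_{\omega,Y}:=\omega+\sum_{y\in Y}U_{y,\lambda_y},\qquad\mathcal D_{\omega,Y}:=\{u\in H:\|u-W_{\omega,Y}\|<\tau^{\gamma/2}\}.
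$$
We show first that these balls contain all the solutions to be counted.

\begin{pro}\label{p:loc}
The set $\mathcal S$ is finite. For small $\tau>0$, every zero of $F$ in $\overline\B_N$ lies in some $\mathcal D_{\omega,Y}$.
\end{pro}

\begin{proof}
Take a sequence of zeros $u\in\overline\B_N$ with $0\le\tau\to0$; we pass to subsequences freely. By \eqref{e:PS} and Theorem A, $u=W+o(1)$, where $W=\omega+\sum_{i=1}^dU_i$ and $\omega\in\mathcal S$. Since $c\le\int u\delta_i^p\le C\lambda_i^{-\nu}\max u$, Lemma \ref{l:sup} shows that $W$ is admissible. After adjusting the parameters by Lemma \ref{l:near}, we may apply Proposition \ref{p:exp} with $F(u)=0$. If $d=0$, it gives $\|u-\omega\|\le C\tau^{1/2}$.

Suppose that $d\ge1$ and $\lambda_1\le\dots\le\lambda_d$. Indices now run over $1,\dots,d$. By \eqref{e:exp} with $\zeta=(1,0)$ and by \eqref{e:sign},
$$
\tau+\sum_{j<i}\e_{ij}\le\frac C{\lambda_i^2}+C\sum_{j>i}\e_{ij}+o(\rho).
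$$
Descending induction on $i$ bounds the last sum by $C\lambda_i^{-2}+o(\rho)$. Using also \eqref{e:exp} with $\zeta^0=0$, we get
\begin{equation}\label{e:key}
\tau+\sum_{j\ne i}\e_{ij}+\frac{|\nabla K(a_i)|}{\lambda_i}\le\frac C{\lambda_i^2}+o(\rho)\qquad\text{for every }i.
\end{equation}
Summing over $i$ shows that $\rho\asymp\lambda_1^{-2}$.

Call $i$ \emph{slow} if $\lambda_i/\lambda_1$ is bounded and \emph{fast} if $\lambda_i/\lambda_1\to\infty$. If $i$ is fast, \eqref{e:key} gives $\e_{ij}=o(\rho)$ for all $j\neq i$. If $i$ is slow, it gives $|\nabla K(a_i)|\le C/\lambda_i$, so by (H1) we have $|a_i-y_i|\le C/\lambda_i$ for a critical point $y_i$ of $K$. Two slow indices $i\ne j$ cannot share this point, since $\Lambda_{ij}$ would be bounded by \eqref{e:cos}. For such a pair, therefore, $\e_{ij}=O(\rho^\nu)$.

All the interactions are thus $o(\rho)$, and \eqref{e:exp} becomes
$$
c_1\tau K(a_i)+c_2\frac{\Delta K(a_i)}{\lambda_i^2}=o(\rho)\qquad\text{for every }i.
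$$
Take $i=1$. As $\Delta K(y_1)\ne0$, we get $\tau\asymp\rho$, and in particular $\tau>0$. The same equation now shows that no index is fast and that $\Delta K(y_i)<0$ for all $i$. Hence $Y:=\{y_1,\dots,y_d\}$ consists of $d$ distinct points of $\Kinf$, all interactions are $O(\tau^\nu)$, and the bracket in \eqref{e:exp} is $O(\tau^{1+\gamma})$. This means that $\lambda_i|a_i-y_i|$ and $\lambda_i/\lambda_{y_i}-1$ are $O(\tau^\gamma)$. Together with \eqref{e:v}, it gives $\|u-W_{\omega,Y}\|=O(\tau^\gamma)$.

This proves the second assertion. For a sequence in $\mathcal S$ we have $\tau=0$, which forces $d=0$ and $u=\omega$. So every sequence in $\mathcal S$ has a constant subsequence, and $\mathcal S$ is finite.
\end{proof}

On $\mathcal D_{\omega,Y}$ the map $F$ is almost degenerate along the spaces $E_y$, where its slope is of order $\tau$. To compute its degree, we increase this slope to order one by a linear homotopy.

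\begin{pro}\label{p:deg}
For small $\tau>0$,
$$\deg(F,\mathcal D_{\omega,Y})=(-1)^{\ind\omega}\prod_{y\in Y}(-1)^{1+\iota(y)}.$$
\end{pro}

\begin{proof}
The sum $W:=W_{\omega,Y}$ is admissible, with $\rho\asymp\tau$. We index its bubbles by $y\in Y$ and put $r:=\tau^{\gamma/2}$, $h:=u-W$. In the variable $\theta$ of \eqref{e:theta}, the first term on the right of \eqref{e:exp} equals $\tau Q_y(\theta,\zeta)+o(\tau|\theta|)$ as $\theta,\tau\to0$, where
$$
Q_y(\theta,\zeta):=-\frac{K(y)^{-n/2}}{\tau\lambda_y^2}\Big[2c_2\,\Delta K(y)\,\theta^0\zeta^0+c_3\nabla^2K(y)(\theta',\zeta')\Big].
$$
This symmetric form is independent of $\tau$ and nondegenerate, and its index is $\iota(y)$. Define $B_y$ on $E_y$ by $\langle B_yZ_y(\theta),Z_y(\zeta)\rangle=Q_y(\theta,\zeta)$, and let $B:=\sum B_y$ and $M:=F'(W)+B$, as in Lemma \ref{l:lin}. Since $F(W)=o(r)$ by Lemma \ref{l:err}(b),
\begin{equation}\label{e:M}
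F(u)+Bh=Mh+o(r)\quad\text{and}\quad\|Mh\|\ge cr\qquad\text{for }\|h\|=r.
\end{equation}
By Lemma \ref{l:lin}, the map $u\mapsto F(u)+Bh$ has the asserted degree. It remains to show that $F(u)+sBh\ne0$ for $\|h\|=r$ and $0\le s\le1$.

Suppose that $F(u)+sBh=0$ along a sequence $\tau\to0$, so that $\|F(u)\|\le Csr$. Take $\theta_y=O(r)$ from Lemma \ref{l:near}. The adjusted sum still has $\rho\asymp\tau$, its bubbles have interactions $O(\tau^\nu)$, and its tangent vectors are $Z_y+o(1)$. Since $\tau^{1+\gamma}=\tau r^2$, Proposition \ref{p:exp} and Lemma \ref{l:near} give, for $|\zeta|\le1$,
$$
\langle F(u),Z_y(\zeta)\rangle=\tau Q_y(\theta_y,\zeta)+o\big((\tau+s)r\big),\qquad
\langle Bh,Z_y(\zeta)\rangle=Q_y(\theta_y,\zeta)+o(r).
$$
Hence $(\tau+s)\,Q_y(\theta_y,\zeta)=o((\tau+s)r)$. It follows that $\theta_y=o(r)$, and so $Bh=o(r)$. But then $F(u)+Bh=(1-s)Bh=o(r)$, which contradicts \eqref{e:M}.
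\end{proof}

\section{Proof of the theorems}

\begin{proof}[Proof of Theorem \ref{t:count}]
Take $\e$ as in Proposition \ref{p:total}, and so small that
\begin{equation}\label{e:eps}
(N+1)\big(1-(1+\e)^{-\nu}\big)<\tfrac14 .
\end{equation}
It depends only on $n$, $N$ and $\eta$. By Propositions \ref{p:total} and \ref{p:loc}, the set $\mathcal S$ is finite and its elements have levels.

As $\tau\to0$, the functions $U_{y,\lambda_y}$ become orthogonal to each other and to $\mathcal S$. Hence the balls $\mathcal D_{\omega,Y}$ are disjoint for small $\tau$, and
$$
\|W_{\omega,Y}\|^2\to\|\omega\|^2+S_n\sum_{y\in Y}K(y)^{-\nu}.
$$
Let $0\le k\le N$. If $k(\omega)+\#Y\le k$, this limit is at most $(k+\frac14)S_n$. Otherwise it exceeds $(k+\frac12)S_n$, as one sees from \eqref{e:eps} by keeping at most $N+1$ terms of the sum. So $\mathcal D_{\omega,Y}$ lies inside $\B_k$ in the first case and outside it in the second. Propositions \ref{p:loc} and \ref{p:deg} now give
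$$
\deg(F,\B_k)=\sum_{k(\omega)+\#Y\le k}(-1)^{\ind\omega}\prod_{y\in Y}(-1)^{1+\iota(y)} .
$$
The right side is the sum of the coefficients of $1,t,\dots,t^k$ in the polynomial
$$
\Big(\sum_{\omega\in\mathcal S}(-1)^{\ind\omega}\,t^{k(\omega)}\Big)\prod_{y\in\Kinf}\big(1-(-1)^{\iota(y)}t\big).
$$
By Proposition \ref{p:total}, these partial sums are $1,0,\dots,0$. The polynomial is therefore congruent to $1-t$ modulo $t^{N+1}$, which is \eqref{e:count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $m_+$ and $m_-$ be the numbers of points of $\Kinf$ at which $\iota$ is even and odd. A maximum point of $K$ shows that $m_+\ge1$. Put
$$\ell:=\min\{m_+-1,\ m_-\},\qquad b:=|\Index-1|=|m_+-1-m_-|,$$
so that $m-1=2\ell+b$. The right side of \eqref{e:count} is $(1-t)^{1-m_+}(1+t)^{-m_-}$. After changing $t$ to $-t$ if necessary, it equals
\begin{equation}\label{e:series}
\frac1{(1-t^2)^\ell(1-t)^b}=\frac{(1+t)^b}{(1-t^2)^{m-1-\ell}}.
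\end{equation}
Hence, for $1\le k\le N$, the number of solutions of level $k$ is at least the coefficient of $t^k$ in \eqref{e:series}.

If $\Index=1$, then $b=0$ and $\ell=(m-1)/2\ge1$ by (H3). The coefficient of $t^{2k}$ is $\binom{k+\ell-1}k$, and summing over $1\le k\le[N/2]$ gives (i). If $\Index\ne1$, then $b\ge1$ and every coefficient is at least $1$, which gives (ii).
\end{proof}

\begin{rem}\rm The refinements in \cite[Section 5]{ABE}, where $b\ge1$, are also contained in \eqref{e:series}.
\begin{itemize}
\item If $\ell=0$ (Cases 1 and 2 there), the coefficient of $t^k$ is $\binom{k+m-2}k$. This is \cite[Theorem 5.1]{ABE}.
\item If $\ell\ge1$ (Cases 3 and 4), keep only the terms $1+t$ of $(1+t)^b$. The coefficients of $t^{2k}$ and $t^{2k+1}$ are then seen to be at least $\binom{k+m-\ell-2}k$. This is \cite[Theorem 5.2]{ABE}.
\end{itemize}
\end{rem}

\end{document}
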